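\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\Q{\mathcal{Q}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}
\newcommand{\cp}{\mathop{\rm cap}\nolimits}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[A $\gamma$-continuous symmetrization of arbitrary domains]{A $\gamma$-continuous symmetrization of arbitrary domains and the Blaschke-Santal\'o diagram of torsion and eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every open set of finite measure in $\R^d$, $d\ge2$, can be deformed into a ball through a $\gamma$-continuous family of open sets of the same measure, along which the first Dirichlet eigenvalue decreases and the torsional rigidity increases. Buttazzo and Pratelli proved this for polyhedra and the general case was left open. We also treat quasi-open sets. Finally, we show that the upper boundary of the Blaschke-Santal\'o diagram of torsion and eigenvalue is Lipschitz, and we bound it, with the correct orders, at both ends.
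\end{abstract}

\section{Introduction}

Can a domain be rounded continuously into a ball, at fixed volume, so that it improves at every instant? Throughout the paper $d\ge2$, and a \emph{domain} is a nonempty open set $\O\subset\R^d$ of finite measure, possibly unbounded, disconnected or irregular. Writing $\E(f)=\int|\nabla f|^2$, we measure the improvement by two quantities.

$\bullet$ The \emph{first eigenvalue} $\lambda(\O)$, the minimum of $\E(f)$ over the functions $f\in H^1_0(\O)$ with $\int f^2=1$.

$\bullet$ The \emph{torsional rigidity} $T(\O)=\int w_\O$, where $w_\O\in H^1_0(\O)$ solves $-\Delta w_\O=1$.

They scale as $\lambda(s\O)=s^{-2}\lambda(\O)$ and $T(s\O)=s^{d+2}T(\O)$. By the Faber-Krahn and Saint-Venant inequalities, at given measure the ball has the least $\lambda$ and the largest $T$. We call \emph{path} a family of sets $\O_t$ such that $w_{\O_t}$ and $1_{\O_t}$ are continuous in $t$ with values in $L^1(\R^d)$. The first condition is the $\gamma$-continuity, and $\lambda$, $T$ are continuous along paths. A path is \emph{monotone} if $\lambda$ is nonincreasing and $T$ is nondecreasing along it.

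Brock's continuous Steiner symmetrization \cite{bro95,bro00} has the right monotonicity. For open sets it is $\gamma$-continuous from the left \cite{BH}, but it jumps when a wall between two parts of the set disappears. Buttazzo and Pratelli \cite[Theorem 1.1]{BP} obtained a monotone path to the ball for polyhedra, where the jumps in each direction are finitely many. Buttazzo \cite{B22} then showed how to join two nested sets $\gamma$-continuously, and stated the case of a general domain as an open question. We know of no later progress. Our main result answers the question.

\begin{theo}\label{main}
For every domain $\O\subset\R^d$ there is a monotone path $[0,1]\ni t\mapsto\O_t$ of open sets such that $\O_0=\O$, $\O_1$ is a ball, and $|\O_t|=|\O|$ for all $t$. Both $\lambda(\O_t)$ and $T(\O_t)$ are strictly monotone, unless $\O$ is a ball up to a set of capacity zero. If $\O$ is bounded, all the $\O_t$ lie in a fixed ball.
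\end{theo}

In the class of quasi-open sets a single path works for many more functionals.

\begin{theo}\label{quasi}
For every quasi-open set $A$ of finite positive measure there is a path $[0,1]\ni t\mapsto A_t$ of quasi-open sets of measure $|A|$, from $A$ to a ball, with the following property. If $s<t$, every nonnegative $g\in H^1_0(A_s)$ is equimeasurable with some $\tilde g\in H^1_0(A_t)$ such that $\E(\tilde g)\le\E(g)$. In particular the path is monotone, and all the Poincar\'e-Sobolev constants $\inf\{\E(g):g\in H^1_0(A_t),\,\|g\|_q=1\}$ are nonincreasing.
\end{theo}

The motivation in \cite{BP} was the \emph{Blaschke-Santal\'o diagram} $E$. With $B$ the ball of radius $1$, this is the set of the pairs
\[
x_\O=\frac{|B|^{2/d}\lambda(B)}{|\O|^{2/d}\lambda(\O)}\,,\qquad y_\O=\frac{|B|^{(d+2)/d}T(\O)}{|\O|^{(d+2)/d}T(B)}\,.
\]
By \cite[Theorem 1.2]{BP}, up to boundary points $E$ is the region $x^{(d+2)/2}<y<h(x)$, where $h(x)=\sup\{y:(x,y)\in E\}$ is nondecreasing on $(0,1]$. Let $u_B>0$ be the first eigenfunction of $B$ with unit $L^2$ norm, and set
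\[
L=\frac{|B|}{\lambda(B)T(B)}\,,\qquad K=\lambda(B)T(B)\,u_B(0)^2\,.
\]

\begin{theo}\label{diagram}
The function $h(x)/x$ is nonincreasing and $h$ is $L$-Lipschitz. There are constants $c_d,C_d>0$ such that, for $0<x\le1$,
\begin{gather}
x\le h(x)\le1-\frac{1-x}K\,,\label{near1}\\
Lx\big(1-C_d\sqrt x\big)\le h(x)\le Lx\big(1-c_d\sqrt x\big)\,.\label{near0}
\end{gather}
\end{theo}

P\'olya's inequality $\lambda T\le|\O|$ reads $h(x)\le Lx$. The improvement in \cite{BFNT}, used in \cite{BP}, has a relative remainder of order $x$, while \eqref{near0} identifies the optimal order $\sqrt x$. An upper bound of the form \eqref{near1} follows from the reverse Kohler-Jobin inequality, which was asked for in \cite{BBP}, studied in \cite{BBG}, and proved with a non-explicit exponent by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}. Our proof is short and gives an explicit exponent (Remark \ref{final}).

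Theorem \ref{main} does not follow by filling the jumps, since these may be infinitely many and the right limits are only known to be quasi-open. We show instead that from any domain other than a ball one can start a monotone path which immediately \emph{saves measure}. We approximate this path by open sets, and spend the saved measure on a dilation and a small additional piece, which together cancel the errors in $\lambda$ and $T$ exactly.

Sections \ref{sgamma} and \ref{sbrock} contain the tools on $\gamma$-convergence and on Brock's construction. Theorems \ref{quasi}, \ref{main} and \ref{diagram} are proved in Sections \ref{squasi}, \ref{sopen} and \ref{sdiagram} respectively.

\section{The $\gamma$-convergence}\label{sgamma}

We refer to \cite{BB,V} for the standard facts recalled here. Let $\Q$ be the class of quasi-open sets of finite measure. Inclusions and equalities in $\Q$ hold up to sets of capacity zero, Sobolev functions are quasi-continuous, and $H^1_0(A)$ consists of the functions of $H^1(\R^d)$ vanishing quasi-everywhere outside $A$. With $J(f)=2\int f-\E(f)$,
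\begin{equation}\label{gap}
T(A)-J(f)=\E(w_A-f)\qquad\text{for all }f\in H^1_0(A)\,.
\end{equation}
One has $A=\{w_A>0\}$ and $\|w_A\|_\infty\le C|A|^{2/d}$, and normalized first eigenfunctions satisfy $\|u\|_\infty^2\le C\lambda(A)^{d/2}$. If $A\subsetneq A'$, then $w_A\le w_{A'}$ and $T(A)<T(A')$.

We write $A_n\to A$ if $\|w_{A_n}-w_A\|_1+|A_n\triangle A|\to0$. Dilations and translations act continuously. We also set
\[
\delta_+(A,A')=T(A)-T(A\cap A')+|A\setminus A'|\,,\quad \delta(A,A')=\delta_+(A,A')+\delta_+(A',A)\,.
\]
Estimate (ii) below is of the type used in \cite{Bu}.

\begin{lemm}\label{basic}
{\rm(i)} $\delta$ is a distance inducing the above convergence. Moreover $\delta(A\cap X,A'\cap X)\le\delta(A,A')$ for every quasi-open $X$.

{\rm(ii)} If $A\subset A'$, then $\lambda(A')^{-1}-\lambda(A)^{-1}\le C\lambda(A')^{d/2}\big(T(A')-T(A)\big)$. The eigenvalue is continuous at every nonempty set of $\Q$.

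{\rm(iii)} If $A\subset A'$, then $\delta(A,A')\le C\cp(A'\setminus A)$, with $C$ depending only on $d$ and on a bound for $|A'|$.
\end{lemm}

\begin{proof}
(i) The identity $J(f\vee g)+J(f\wedge g)=J(f)+J(g)$ gives $T(A)+T(A')\le T(A\cup A')+T(A\cap A')$. Applied to $A\cap X$ and $A\cap A'$, this yields $\delta_+(A\cap X,A'\cap X)\le\delta_+(A,A')$. Hence
\[
\delta_+(X,A')\le\delta_+(X,A)+\delta_+(A\cap X,A'\cap X)\le\delta_+(X,A)+\delta_+(A,A')\,.
\]
Comparison with $w_{A\cap A'}$ shows that $\|w_A-w_{A'}\|_1+|A\triangle A'|\le\delta(A,A')$. Conversely, if $A_n\to A$ then $\E(w_{A_n})=T(A_n)\to\E(w_A)$, so $w_{A_n}\to w_A$ strongly in $H^1$. Thus $T(A_n\cap A)\ge J(w_{A_n}\wedge w_A)\to T(A)$, and $\delta(A_n,A)\to0$.

(ii) Let $G_A$ be the inverse of $-\Delta$ in $H^1_0(A)$, and $u\ge0$ a normalized first eigenfunction of $A'$. Since $G_{A'}-G_A$ preserves positivity,
\[
\lambda(A')^{-1}-\lambda(A)^{-1}\le\int u\,(G_{A'}-G_A)u\le\|u\|_\infty^2\big(T(A')-T(A)\big)\,.
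\]
If $A_n\to A$, apply this first to $A\cap A_n\subset A$, which also bounds $\lambda(A_n)$, and then to $A\cap A_n\subset A_n$.

(iii) Let $w=w_{A'}$, and let $0\le\chi\le1$ equal $1$ on $A'\setminus A$. Then $w(1-\chi)\in H^1_0(A)$, and \eqref{gap} gives $T(A')-T(A)\le\E(w\chi)=\int w\chi^2+w^2|\nabla\chi|^2$. Also $|A'\setminus A|\le\int\chi^2$.
\end{proof}

Cutting off test functions shows that $A\cap B_R\to A$ as $R\to\infty$. By (iii) and the definition of quasi-open set, bounded open sets are therefore dense in $\Q$. The next lemma and its proof are due to Buttazzo \cite{B22} for bounded sets.

\begin{lemm}\label{peano}
Any $A\subset A'$ in $\Q$ are joined by an increasing path, made of open sets if $A$ and $A'$ are open. If $|A|=|A'|$, the path can be parametrized by $T$.
\end{lemm}

\begin{proof}
Let $\Gamma:[0,1)\to\R^d$ be continuous and onto, with $|\Gamma(s)|\to\infty$ as $s\to1$. Set $A_s=A\cup\big(A'\setminus\Gamma([s,1))\big)$ and $A_1=A'$. Since $A_{s'}\setminus A_s\subset\Gamma([s,s'])$, and balls of small radius have small capacity, Lemma \ref{basic}(iii) gives continuity on $[0,1)$. For $s$ near $1$ the set $A_s$ contains any given $A'\cap B_R$, which gives continuity at $1$. Finally, for nested sets of equal measure $\delta$ is the difference of the torsions.
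\end{proof}

\begin{lemm}\label{approx}
Let $(A_t)_{t\in[0,1]}$ be a path of nonempty sets in $\Q$ ending at a ball, and let $\eps:(0,1]\to(0,\infty)$ be continuous. There is a path $(P_t)_{t\in(0,1]}$ of open sets, uniformly bounded on each $[a,1]$ with $a>0$, such that $P_1=A_1$ and
\[
\delta(P_t,A_t)+|\lambda(P_t)-\lambda(A_t)|\le\eps(t)\,.
\]
If all the $A_t$ lie in a fixed ball, so do the $P_t$.
\end{lemm}

\begin{proof}
By the continuity of $\lambda$ and compactness, after decreasing $\eps$ it suffices to estimate $\delta$. Choose $1=t_0>t_1>\dots\to0$ such that on $I_k=[t_{k+1},t_k]$ the path has diameter at most $\eta_k=\min_{I_k}\eps/5$. Let $O_0=A_1$. For $k\ge1$ let $O_k$ be bounded and open, inside the given ball if there is one, with $\delta(O_k,A_{t_k})\le\eta_{k-1}\wedge\eta_k$. Then $\delta(O_k,O_{k+1})\le3\eta_k$. On $I_k$, use Lemma \ref{peano} to decrease from $O_{k+1}$ to $O_k\cap O_{k+1}$ and then to increase to $O_k$. Each of these sets is within $3\eta_k$ of $O_k$ or of $O_{k+1}$, hence within $5\eta_k$ of $A_t$.
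\end{proof}

\section{The continuous Steiner symmetrization}\label{sbrock}

Fix a direction, and write points as $(x',z)\in\R^{d-1}\times\R$ with $z$ along it. Brock's flow $M\mapsto M^t$, $t\in[0,\infty]$, acts separately on each line $\{x'=\text{const}\}$. An interval of centre $z$ becomes the interval of the same length and centre $e^{-t}z$. In a finite union each interval follows this rule, and intervals which meet are merged. The flow extends to sets of finite measure, and to nonnegative functions through $\{f^t>c\}=\{f>c\}^t$. At $t=\infty$ it gives the Steiner symmetrals $M^*$, $f^*$. Translating $M$ only translates $M^t$.

We use the following results of \cite{bro95,bro00}, which are collected in \cite[Section 2]{bro16}.
\begin{enumerate}
\item The flow preserves the length of sections, inclusions, and the order of functions. It is a semigroup, and it commutes with composition by bounded nondecreasing functions vanishing at $0$. It fixes sets and functions which equal their symmetral.
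\item For $p=1,2$, the map $t\mapsto f^t$ is continuous from $[0,\infty]$ to $L^p$, and $\|f^t-g^t\|_p\le\|f-g\|_p$.
\item If $f$ is Lipschitz, so is $f^t$. If moreover $f$ is supported in $B_R$, so is $f^t$, one has $|f^t-f|\le{\rm Lip}(f)Rt$, and $\int G(|\nabla f^t|)\le\int G(|\nabla f|)$ for convex $G\ge0$ with $G(0)=0$.
\end{enumerate}
By (1) and (3), a bounded set moves by a distance $O(t)$ in time $t$. By (2), (3) and approximation, every nonnegative $f\in H^1(\R^d)$ satisfies
\begin{equation}\label{PS}
\int(|\nabla f^t|-k)_+^2\le\int(|\nabla f|-k)_+^2\qquad\text{for all }k\ge0\,.
\end{equation}
In particular $\E(f^t)\le\E(f)$.

For $A=\{f>0\}\in\Q$, with $0\le f\in H^1(\R^d)$, we define $A^t=\{f^t>0\}\in\Q$. Every closed lattice ideal of $H^1(\R^d)$ consists of the functions vanishing quasi-everywhere on some set \cite{St}. Hence the functions with $|g|\le Cf$ for some $C$ are dense in $H^1_0(A)$. If $0\le g\le Cf$ then $g^t\le Cf^t$, so by (2) and \eqref{PS}
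\begin{equation}\label{transport}
0\le g\in H^1_0(A)\quad\Longrightarrow\quad g^t\in H^1_0(A^t)\,.
\end{equation}
Thus $A^t$ does not depend on $f$ and is monotone in $A$. Moreover $|A^t|=|A|$, $(A^t)^s=A^{t+s}$, $\lambda(A^t)$ is nonincreasing and $T(A^t)$ is nondecreasing. For a domain $\O$ we take $f={\rm dist}(\cdot,\R^d\setminus\O)$, which is Lipschitz and tends to $0$ at infinity. Then $\O^t$ is an open set, defined pointwise.

\begin{lemm}\label{components}
Let $\O$ be a domain and $t<\infty$. Every connected component of $\O^t$ coincides a.e.\ with $U^t$, for some union $U$ of components of $\O$.
\end{lemm}

\begin{proof}
Let $\Pi(x',z)=(x',e^{-t}z)$. Balls move rigidly, so $\Pi(U)\subset U^t$ for every domain $U$. We claim that every component of $U^t$ meets $\Pi(U)$.

Let $g$ be the restriction of ${\rm dist}(\cdot,\R^d\setminus U)$ to a generic line, $I$ a component of $\{g^t>0\}$, and $0<c<\sup_Ig^t$. Choose a finite union $M$ of intervals with $\{g\ge c\}\subset M\subset\{g>c/2\}$. Then $\{g^t>c\}\subset M^t\subset\{g^t>c/2\}$ a.e., so $I$ contains the closure of an interval of $M^t$. That interval arises from the merging of some intervals of $M$, so its closure contains $e^{-t}z$ whenever $z$ is the centre of one of them. This proves the claim.

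For a component $V$ of $\O^t$, let $U_V$ be the union of the components of $\O$ which $\Pi$ maps into $V$. By the claim, $(U_V)^t\subset V$. Since $\sum_V|U_V|=|\O|=\sum_V|V|$, each of these inclusions is an equality a.e.
\end{proof}

We call a set \emph{symmetric} if it coincides a.e.\ with a translate of its Steiner symmetral. A component $V$ of $\O$ is \emph{principal} if $\lambda(V)=\lambda(\O)$. By the Faber-Krahn inequality, principal components exist and are finitely many. The next lemma is a version, for irregular domains, of Brock's local symmetry theorem \cite[Theorem 6.2]{bro00}.

\begin{lemm}\label{strict}
Suppose that a component $V$ of the domain $\O$ is not symmetric. Then $\liminf_{s\downarrow0}\big(T(\O^s)-T(\O)\big)/s>0$. If $V$ is principal, then also $\liminf_{s\downarrow0}\big(\lambda(\O)-\lambda(\O^s)\big)/s>0$.
\end{lemm}

\begin{proof}
Let $f$ be $w_\O$ or, respectively, the normalized positive first eigenfunction of $V$. By \eqref{transport}, the gain in $T$ or in $\lambda$ is at least $\E(f)-\E(f^s)$. We assume that $\liminf_{s\downarrow0}(\E(f)-\E(f^s))/s=0$ and prove that $V$ is symmetric.

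The function $f$ is bounded, and it is positive and analytic in $V$. It tends to $0$ at infinity, since $f\in L^1$ and $-\Delta f\le C$ in $\R^d$. For a.e.\ $x_0'$, the function $f(x_0',\cdot)$ is continuous and vanishes outside the section of $\O$. Fix such an $x_0'$ and a component $I$ of the section of $V$. Let $c\in(0,\sup_If(x'_0,\cdot))$ be a regular value of $f(x_0',\cdot)$ on $I$, and $(a_0,b_0)\Subset I$ a component of $\{f(x_0',\cdot)>c\}$. The implicit function theorem gives $\eta>0$ and a cylinder $Z=B'\times I'\Subset V$ around $\{x_0'\}\times[a_0,b_0]$ such that, for $x'\in B'$ and $|l|\le\eta$,
\[
\{z\in I':f(x',z)>c+l\}=\big(a(x',l),b(x',l)\big)\Subset I'\,,
\]
where $a,b$ are smooth and $\partial_la>0>\partial_lb$.

Take $\psi\in C_c^\infty(B')$ with $0\le\psi<\eta$ and $\psi(x_0')>0$. Write $f=f\wedge c+k+r$, where $k=(f-c)_+\wedge\psi$ and $r=(f-c-\psi)_+$. On each line these pieces are nondecreasing functions of $f$, so the decomposition commutes with the flow. We have
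\[
\E(f)=\E(f\wedge c)+\E(k)+\E(r)-2\int r\,\Delta\psi\,,
\]
and likewise for $f^s$. The last integral is invariant, because $\psi$ depends only on $x'$. Next, $g=k1_Z$ and $g_1=k-g$ have disjoint compact supports, hence so do $g^s$ and $g_1^s$ for small $s$. Then $k^s\ge g^s+g_1^s$, and equality holds because the integrals agree. Applying \eqref{PS} to $f\wedge c$, $r$ and $g_1$, we find
\[
\E(f)-\E(f^s)\ge\E(g)-\E(g^s)\,.
\]

Let $\theta=(1-e^{-s})/2$. For $0<l<\psi(x')$, the section of $\{g^s>l\}$ is the interval $(a,b)$ shifted by $-\theta(a+b)$. The region $\{g^s=\psi\}$ gives a contribution to $\E(g^s)$ which is independent of $s$. On the rest we use $(x',l)$ as variables. With $\xi=\nabla_{x',l}\,a$, $\zeta=-\nabla_{x',l}\,b$ and $\Phi(p,q)=(1+|p|^2)/q$, this gives
\[
\E(g^s)=\text{const}+\iint_{0<l<\psi(x')}\Big[\Phi\big(\xi-\theta(\xi-\zeta)\big)+\Phi\big(\zeta+\theta(\xi-\zeta)\big)\Big]\,dl\,dx'.
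\]
The derivative at $\theta=0$ is $-\iint(\nabla\Phi(\xi)-\nabla\Phi(\zeta))\cdot(\xi-\zeta)$, and $\Phi$ is strictly convex for $q>0$. Our assumption forces $\xi=\zeta$, so $a+b=a_0+b_0$ for $x'$ near $x_0'$ and small $l>0$.

Let $S$ be the reflection in $\{z=z_0\}$, where $z_0=(a_0+b_0)/2$. Let $V'$ be the component of $V\cap SV$ containing $\{x_0'\}\times[a_0,b_0]$. We have shown that $f=f\circ S$ on an open part of $V'$, so by analyticity this holds on all of $V'$. The minimum of $f1_V$ and of its reflection belongs to $H^1_0(V\cap SV)$. Restricting it to $V'$ gives $f1_{V'}\in H^1(\R^d)$. Therefore $1_{V'}\in H^1_{loc}(V)$, so $|V\setminus V'|=0$ and $SV=V$ a.e.

A set of finite positive measure cannot have two parallel hyperplanes of symmetry. Hence $z_0$ does not depend on $x_0'$ or on $I$. As $z_0\in I$, almost every nonempty section of $V$ is a single interval, centred at $z_0$.
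\end{proof}

\section{The case of the quasi-open sets}\label{squasi}

The key point is that the right limits of the flow are still sets, and not general capacitary measures.

\begin{lemm}\label{lsc}
Let $f_n,f\in H^1(\R^d)$ be nonnegative, with $f_n\to f$ in $L^2$ and $\sup_n\int(|\nabla f_n|-k)_+^2\to0$ as $k\to\infty$. Suppose that $A_n=\{f_n>0\}$ and $A=\{f>0\}$ have the same finite measure. Then $\delta_+(A,A_n)\to0$. If also $\limsup T(A_n)\le T(A)$, then $A_n\to A$.
\end{lemm}

\begin{proof}
Convergence in measure gives $|A\setminus A_n|\to0$, hence $|A\triangle A_n|\to0$. For $c>0$ let $\chi_n=1\wedge\big((f-f_n-c)_+/c\big)$. It vanishes outside a set whose measure tends to $0$, and the functions $|\nabla f_n|^2$ are equi-integrable. So $\chi_n\to0$ in $H^1$.

Let $g\in H^1_0(A)$ be bounded and vanish on $\{f\le2c\}$. Then $g(1-\chi_n)\in H^1_0(A\cap A_n)$ and $g(1-\chi_n)\to g$ in $H^1$. As $c$ varies, such functions $g$ are dense in $H^1_0(A)$, as one sees by truncating the functions with $|g|\le Cf$. Hence $T(A\cap A_n)\to T(A)$, and both assertions follow.
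\end{proof}

\begin{lemm}\label{limits}
For $A\in\Q$, the map $t\mapsto A^t$ is left continuous on $(0,\infty]$. At every $t<\infty$ it has a right limit $A^{t+}\in\Q$. One has $A^t\subset A^{t+}$, $|A^{t+}|=|A|$, and $(A^{t+})^s=A^{t+s}$ for $s>0$.
\end{lemm}

\begin{proof}
Left continuity follows from \eqref{PS}, Lemma \ref{lsc} and the monotonicity of $T$. For the right limit we may take $t=0$. The functions $w_r=w_{A^r}$ are bounded in $H^1\cap L^\infty$, and $|A^r\triangle A|\to0$ as $r\downarrow0$. So along a sequence $r_n\downarrow0$ they converge, weakly in $H^1$ and strongly in $L^1\cap L^2$, to a function $v$ vanishing a.e.\ outside $A$. By Lemma \ref{lsc}, $w_r\ge w_{A\cap A^r}\to w_A$, hence $v\ge w_A$. Thus $A^+=\{v>0\}$ contains $A$ and has the same measure.

Fix $s>0$. The functions $(w_{r_n})^{s-r_n}\in H^1_0(A^s)$ are bounded in $H^1$ and tend to $v^s$ in $L^2$. Therefore $(A^+)^s\subset A^s$, and the opposite inclusion holds since $A\subset A^+$. Moreover
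\[
T(A^+)\ge J(v)\ge\lim_nJ(w_{r_n})=\lim_{s\downarrow0}T(A^s)\,.
\]
Lemma \ref{lsc}, applied to $v^s\to v$, now gives $A^s\to A^+$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{quasi})]
Fix first a direction. The function $\sigma(t)=1-e^{-t}+T(A^t)-T(A)$ is strictly increasing and left continuous. Put $A_{\sigma(t)}=A^t$. On each interval $[\sigma(t),\sigma(t+)]$ insert the increasing path from $A^t$ to $A^{t+}$ given by Lemma \ref{peano}, parametrized by $T$. This defines sets $A_\sigma$ of measure $|A|$, and a continuous nondecreasing function $t(\sigma)$ with $A^{t(\sigma)}\subset A_\sigma\subset A^{t(\sigma)+}$.

The distance $\delta(A_\sigma,A^{t(\sigma)})$ is at most the jump of $T$ at $t(\sigma)$. This jump tends to $0$ when $t(\sigma)$ approaches a limit without reaching it. So by Lemma \ref{limits} the family $A_\sigma$ is a path from $A$ to $A^\infty$, which we call the \emph{completed flow}. The same lemma gives
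\[
(A_\sigma)^{t(\sigma')-t(\sigma)}\subset A_{\sigma'}\qquad\text{for }\sigma<\sigma'\,,
\]
and the rearrangement property follows from \eqref{PS} and \eqref{transport}.

Let now $f_0=w_A$. By \cite{Vo} there is a sequence of directions such that the successive Steiner symmetrals $f_n$ converge in $L^2$ to the symmetric decreasing rearrangement $f^\sharp$. Concatenate the corresponding completed flows on $[0,1)$, and let $A_1$ be the ball $\{f^\sharp>0\}$. Every set of the stage starting from $\{f_n>0\}$ contains some $\{f_n^t>0\}$, and $\|f_n^t-f^\sharp\|_2\le\|f_n-f^\sharp\|_2$. Lemma \ref{lsc} and the Saint-Venant inequality show that the path is continuous at $1$. At this last time the rearrangement property is the P\'olya-Szeg\H o inequality.
\end{proof}

\section{The case of the open sets}\label{sopen}

In this section $\O$ is a domain with $|\O|=1$, $p=1+2/d$, and $\tau$ is the torsion of a ball of unit measure. We say that $\O$ \emph{saves measure} if there is a monotone path $(A_s)_{s\in[0,s_0]}$ in $\Q$, with $s_0>0$, such that $A_0=\O$ and $|A_s|<1$ for all $s>0$.

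\begin{lemm}\label{hole}
Let $(A_s)$ be a path of sets of unit measure starting from $\O$, with $\lambda(A_s)=\lambda(\O)$ and $T(A_s)>T(\O)$ for $s>0$. Suppose that all the $A_s$ contain a fixed open set $V$ with $\lambda(V)\le\lambda(\O)$, and a fixed ball $B_{2r_0}(x_0)$ disjoint from $V$. Then $\O$ saves measure.
\end{lemm}

\begin{proof}
For $0\le r\le r_0$ let $X_{s,r}=A_s\setminus\overline B_r(x_0)$. By Lemma \ref{basic}(i), this set is continuous in $s$, uniformly in $r$. It is continuous in $r$ at $r=0$ by Lemma \ref{basic}(iii). It is continuous at $r>0$ because nearby radii give nested sets related by diffeomorphisms $C^1$-close to the identity. Moreover $T(X_{s,r})$ is strictly decreasing in $r$. So for small $s$ the equation $T(X_{s,r})=T(\O)$ has a unique solution $r(s)$, which is continuous and vanishes only at $s=0$. Along $X_{s,r(s)}$ both $T$ and $\lambda$ are constant.
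\end{proof}

\begin{prop}\label{save}
If $\O$ is not a ball up to a set of capacity zero, then it saves measure.
\end{prop}

\begin{proof}
\emph{Step 1. Sets with cracks.} Suppose that some $Q\in\Q$ with $|Q|=1$ strictly contains $\O$. Join $\O$ to $Q$ by an increasing path $A_s$, along which $T$ is strictly increasing.

Assume first that $\lambda(A_s)<\lambda(\O)$ for all $s>0$. By Lemma \ref{basic}(ii) there is $C$ such that $\log T(A_s)+C^{-1}\log\lambda(A_s)$ is nondecreasing. Set $\rho(s)=(\lambda(A_s)/\lambda(\O))^\theta$, where $0<\theta\le1/2$ and $(d+2)\theta\le C^{-1}$. Then the path $\rho(s)A_s$ is monotone, and $\rho(s)<1$ for $s>0$.

Otherwise $\lambda(A_s)=\lambda(\O)$ on some interval $[0,s_0]$. If $\O$ were connected, its first eigenfunction $u>0$ would also be an eigenfunction of $A_{s_0}$. Then $\int u\,w_{A_{s_0}}=\lambda(\O)^{-1}\int u=\int u\,w_\O$, which would force $T(A_{s_0})=T(\O)$. So $\O$ is disconnected, and Lemma \ref{hole} applies with $V$ a principal component.

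From now on we may assume that
\begin{equation}\label{nocrack}
Q\in\Q\,,\quad|Q\setminus\O|=0\quad\Longrightarrow\quad Q\subset\O\,.
\end{equation}

\emph{Step 2. Infinitely many components.} We use a cutting estimate in the spirit of \cite{AC,Bu}: if $V$ is a domain and $w=w_V\le M$, then
\begin{equation}\label{cut}
T(V)-T(V\cap\{z<s\})\le4M\,|V\cap\{z>s\}|\,.
\end{equation}
Let $\ell=\sqrt{2M}$, $\varphi(z)=\big(M-\frac12(z-s+\ell)_+^2\big)_+$ and $v=(w-\varphi)_+$. Since $w-v\in H^1_0(V\cap\{z<s\})$, by \eqref{gap} the left side of \eqref{cut} is at most $\E(v)$. Integrating by parts,
\begin{align*}
\E(v)&=\int v-\int\varphi'\partial_zv=\int_{\{z>s\}}v+\ell\int_{\{z=s\}}v\\
&\le\int_{\{z>s\}}\big(v+\ell|\nabla v|\big)\le2M\,|V\cap\{z>s\}|+\tfrac12\E(v)\,,
\end{align*}
which proves \eqref{cut}.

If $\O$ has infinitely many components, there is a non-principal one $V$ with $4\|w_V\|_\infty\le T(\O)$. Let $X_s=\O\setminus(V\cap\{z\ge s\})$, where $s$ decreases from $\sup_Vz\le+\infty$. By \eqref{cut}, applied to $V$ and to its truncations, this is a path and $T(X_s)\ge|X_s|\,T(\O)$. Moreover $\lambda(X_s)=\lambda(\O)$. Dilate $X_s$ so that its torsion equals $T(\O)$. The dilation factor increases along the path, so the new path is monotone. Its measure is at most $|X_s|^{2/(d+2)}$, which is less than $1$ after the initial time.

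\emph{Step 3. Finitely many components, each equal a.e.\ to a ball.} By \eqref{nocrack}, $\O$ equals in $\Q$ a union of $N\ge2$ disjoint balls, of measures $v_1\ge\dots\ge v_N$. Shrink the last ball, and dilate the union so as to keep $T$ constant. This path is monotone, and its measure is proportional to $(\sum v_i)(\sum v_i^p)^{-1/p}$. The logarithmic derivative of this quantity in $v_N$ is $1/\sum v_i-v_N^{p-1}/\sum v_i^p$, which is positive once $v_N<v_1$. So the measure strictly decreases.

\emph{Step 4. Finitely many components, one of which, $V_0$, is not a.e.\ a ball.} There is a direction in which $V_0$ is not symmetric. Indeed, otherwise $V_0$ would have a centre of symmetry, necessarily unique and hence lying on all its hyperplanes of symmetry. It would then be fixed by all the Steiner symmetrizations through this point, and would be a ball by \cite{Vo}.

Consider the flow $\O^t$ in this direction, and the completed flow $A_\sigma$. By \eqref{nocrack} and Lemma \ref{limits} we have $\O^{0+}=\O$, so $t(\sigma)>0$ for $\sigma>0$. By Lemma \ref{strict}, $T(\O^t)>T(\O)$ for $t>0$.

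Suppose that $\lambda(\O^t)$ is constant for small $t$, and let $V$ be a principal component. By Lemma \ref{strict} it is symmetric, so $V\ne V_0$. Choose the origin so that $V=V^*$ a.e. By \eqref{nocrack} the open set $V^*$ is contained in $\O$, hence in every $\O^t$, and $\lambda(V^*)\le\lambda(V)$. A small ball inside $V_0$ is disjoint from $V^*$, and lies in $\O^t$ for small $t$. So Lemma \ref{hole} applies to the initial part of $A_\sigma$.

Suppose finally that $\lambda(\O^t)<\lambda(\O)$ for all $t>0$. We claim that for small $t>0$ no principal component of $\O^t$ is symmetric. If not, by Lemma \ref{components} there are $t_n\downarrow0$ and a fixed union $U$ of components of $\O$ such that $U^{t_n}$ coincides a.e.\ with a symmetric principal component $V_n$ of $\O^{t_n}$. Each $V_n$ is a.e.\ a translate of $U^*$, and so is their $L^1$ limit $U$. Hence a translate of $V_n$ coincides a.e.\ with $U$, and by \eqref{nocrack} it is contained in $\O$. This gives $\lambda(\O^{t_n})=\lambda(V_n)\ge\lambda(\O)$, a contradiction.

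By the claim and by Lemma \ref{strict} applied to $\O^t$, both derivatives
\[
\alpha(t)=-\frac12\,\frac d{dt}\log\lambda(\O^t)\,,\qquad\beta(t)=\frac1{d+2}\,\frac d{dt}\log T(\O^t)
\]
are positive for a.e.\ small $t$. Let $\eta(t)=\int_0^t\alpha\wedge\beta$. The increment of a nondecreasing function over an open interval is at least the integral of its derivative. Therefore the path $e^{-\eta(t(\sigma))}A_\sigma$ is monotone, and its measure is less than $1$ for $\sigma>0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
By scaling, let $|\O|=1$. If $\O$ is a ball up to capacity zero, let $\O_t$ be that ball for $t>0$. Otherwise, fix $m_0<1/4$ so small that a ball of measure $2m_0$ has eigenvalue larger than $\lambda(\O)$. Follow the path of Proposition \ref{save} for a short time, and then the path of Theorem \ref{quasi}. We obtain a monotone path $(A_t)_{t\in[0,1]}$ in $\Q$, from $\O$ to a ball, such that
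\[
0<m(t):=1-|A_t|<m_0\qquad\text{for }t>0\,.
\]
The function $\kappa(t)=\frac12\tau t\min_{[t,1]}m^p$ is continuous and strictly increasing, and $\kappa(0)=0$. Let $\eps=c\kappa$, with $c>0$ small, and let $P_t$ be given by Lemma \ref{approx}. The values that we are going to realize are
\[
\Lambda(t)=\lambda(A_t)-\eps(t)\,,\qquad\Theta(t)=T(A_t)+\kappa(t)\,,
\]
which are strictly decreasing and strictly increasing respectively.

Let $\rho(t)=(\lambda(P_t)/\Lambda(t))^{1/2}$, so that $\lambda(\rho P_t)=\Lambda$. By the Faber-Krahn and Saint-Venant inequalities we have, with constants depending only on $d$,
\[
\rho=1+O(\eps)\,,\quad\mu:=1-|\rho P_t|=m+O(\eps)\,,\quad\vartheta:=\Theta-T(\rho P_t)=\kappa+O(\eps)\,.
\]
Since $\kappa\le\tau m^p/2$, for $c$ small enough
\begin{equation}\label{room}
0<\mu<2m_0\,,\qquad0<\vartheta<\tau\mu^p\qquad\text{on }(0,1]\,.
\end{equation}

It remains to add a piece of measure $\mu$ and torsion $\vartheta$. Removing finer and finer dyadic grids of hyperplanes from a ball of unit measure gives a decreasing sequence of open sets whose torsion tends to $0$. Joining them by Lemma \ref{peano}, we get a path $(Z_\theta)_{\theta\in(0,1]}$ of open subsets of that ball with $|Z_\theta|=1$ and $T(Z_\theta)=\theta\tau$. By \eqref{room} we can define
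\[
R_t=\xi(t)+\mu^{1/d}Z_{\vartheta/(\tau\mu^p)}\,,\qquad\O_t=\rho(t)P_t\cup R_t\,.
\]
Here $\xi:(0,1]\to\R^d$ is continuous, and so large that $R_t$ is at distance at least $2$ from $\rho(t)P_t$. This is possible because the $P_t$ are locally uniformly bounded.

The sets $\O_t$ are open and form a path on $(0,1]$, with $|\O_t|=1$ and $T(\O_t)=\Theta(t)$. By the choice of $m_0$ we have $\lambda(R_t)>\lambda(\O)$, so $\lambda(\O_t)=\Lambda(t)$. As $t\to0$ we have $\rho\to1$, $P_t\to\O$ and $|R_t|\to0$, hence $\O_t\to\O$.

At $t=1$ the set consists of a ball and of $R_1$. Shrink $R_1$ homothetically to nothing, while the ball grows so that the total measure remains $1$. The torsion is $\tau(1-\mu)^p+\theta\tau\mu^p$, where $\theta<1$ is fixed and $\mu<1/2$ decreases to $0$, so it strictly increases. The eigenvalue is that of the growing ball, so it strictly decreases. A reparametrization gives the required path.

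If $\O$ is bounded, the paths of Proposition \ref{save} and Theorem \ref{quasi} stay in a fixed ball. The same is then true of the $P_t$, and $\xi$ can be taken constant.
\end{proof}

\section{The Blaschke-Santal\'o diagram}\label{sdiagram}

The two upper bounds of Theorem \ref{diagram} come from the following lemmas. The first one uses functions of $w_\O$ as test functions, a device familiar from the work of P\'olya-Szeg\H o and of Kohler-Jobin.

\begin{lemm}\label{reverse}
If $\O$ is a domain with $|\O|=|B|$, then
\[
\frac1{\lambda(B)}-\frac1{\lambda(\O)}\le u_B(0)^2\big(T(B)-T(\O)\big)\,.
\]
\end{lemm}

\begin{proof}
Let $w=w_\O$ and $m(t)=|\{w>t\}|$, and define $m_B$ in the same way for $B$. Talenti's comparison theorem \cite{Ta} states that $m\le m_B$. Let $u^*$ be the decreasing rearrangement of $u_B$ on $(0,|B|)$. Set $U(s)=\int_0^su^*$ and $\Psi(s)=U(s)^2/s$, with $\Psi(0)=0$.

The level sets of $w$ in $\O$ are negligible. Hence $f=u^*(m(w))1_\O$ has unit $L^2$ norm, and $\int_{\{w>t\}}f=U(m(t))$. Let $\phi=F(w)$, where $F(0)=0$ and $F'=U(m)/m$. Testing the equation of $w$ with $\int_0^wF'^2$, and using the layer cake formula, we get
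\[
\E(\phi)=\int_0^\infty F'^2m\,dt=I\,,\qquad\int f\phi=I\,,\qquad\text{where }I=\int_0^\infty\Psi(m)\,dt\,.
\]
Thus $\int\phi^2\ge I^2$, and $1/\lambda(\O)\ge I$. For $\O=B$, integrating the two equations over concentric balls gives $\phi=u_B/\lambda(B)$, so that $I=1/\lambda(B)$. Since
\[
\Psi'=2u^*\,\frac Us-\Big(\frac Us\Big)^2\le(u^*)^2\le u_B(0)^2\,,
\]
the left side of the claim is at most $u_B(0)^2\int_0^\infty(m_B-m)\,dt$, which equals the right side.
\end{proof}

\begin{lemm}\label{polya}
There is $c=c(d)>0$ such that every domain satisfies
\[
\frac{\lambda(\O)T(\O)}{|\O|}\le1-\frac c{\lambda(\O)^{1/2}|\O|^{1/d}}\,.
\]
\end{lemm}

\begin{proof}
By scaling, let $\lambda(\O)=1$. Put $w=w_\O$ and $g=1_\O-w$. Since $\int w^2\le\E(w)=T(\O)$, we have $\int g^2\le|\O|-T(\O)$. So it suffices to prove that $\int g^2\ge c|\O|^{1-1/d}$.

Let $M_r$ denote the average over balls of radius $r$, and fix $r^2=2^{-d-2}$. As $-\Delta w\le1$ in $\R^d$, we have $w\le M_{2r}w+r^2$. On the set
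\[
G=\O\cap\{M_{2r}1_\O\le1-2^{-d-1}\}
\]
this gives $g-M_{2r}g\ge2^{-d-2}$. Hence $|G|\le C\int g^2$.

Let $\rho=M_r1_\O$, so that $0\le\rho\le1$, $|\nabla\rho|\le C$ and $\int\rho=|\O|$. If $\rho(x)\le1/2$, then $\O\cap B_r(x)\subset G$. Therefore $|G|=\int M_r1_G\ge\int_{\{\rho\le1/2\}}\rho$. If the last integral is at least $|\O|/2$ we are done, because $|\O|\ge c$ by the Faber-Krahn inequality. Otherwise $|\{\rho>1/2\}|\ge|\O|/2$. The $W^{1,1}$ Sobolev inequality for $(\rho-1/4)_+\wedge1/4$ then gives
\[
|\O|^{1-1/d}\le C\,|\{1/4<\rho<1/2\}|\le4C\,|G|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{diagram})]
Lemmas \ref{reverse} and \ref{polya} are the upper bounds in \eqref{near1} and \eqref{near0}.

For the other assertions we use the classical homogenization result, in the form given in \cite[Section 3]{BBG}. For every domain $\O$ and $a>0$ there are domains whose measures tend to $|\O|$, and whose eigenvalues and torsions tend to those of $-\Delta+a$ in $H^1_0(\O)$. With $\lambda=\lambda(\O)$, these limits are $\lambda+a$ and
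\[
T_a(\O)=\int_\O(-\Delta+a)^{-1}1\ge\frac\lambda{\lambda+a}\,T(\O)\,,
\]
where the inequality comes from the spectral theorem. So if $(x,y)\in E$ and $0<x'<x$, then $\overline E$ contains a point $(x',y')$ with $y'\ge x'y/x$. As $h$ is nondecreasing, $h(x'')\ge x'y/x$ for $x'<x''<x$. Letting $x'\uparrow x''$ and $y\uparrow h(x)$, we see that $h(x)/x$ is nonincreasing. In particular $h(x)\ge x$, because $h(1)=1$. For $x'<x$ we also get
\[
0\le h(x)-h(x')\le(x-x')\,h(x')/x'\le L(x-x')\,.
\]

Finally take $\O=B$, so that the limit point has abscissa $x=\lambda(B)/(\lambda(B)+a)$. Use $f=a^{-1}\min\{1,\sqrt a\,{\rm dist}(\cdot,\partial B)\}$ in the formula $T_a(B)=\max\big(J(f)-a\int f^2\big)$. This gives $T_a(B)\ge a^{-1}|B|(1-2d/\sqrt a)$. Since $h$ is continuous, $h(x)\ge Lx(1-2d/\sqrt a)$. For $x\le1/2$ we have $a\ge\lambda(B)/(2x)$, and the lower bound in \eqref{near0} follows. For $x>1/2$ it is trivial if $C_d\ge2$.
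\end{proof}

\begin{rema}\label{final}
We have shown that $x\ge\max\{y/L,\,1-K(1-y)\}$ on $E$. Here $L>1$, and $K\ge(u_B(0)\int u_B)^2>1$. The two lines meet at $y_*=(K-1)/(K-1/L)\in(0,1)$. Let $q_d=1+\log L/\log(1/y_*)$. Then $y^{q_d}\le y/L$ on $[0,y_*]$, and by convexity $y^{q_d}\le1-K(1-y)$ on $[y_*,1]$. Hence the reverse Kohler-Jobin inequality
\[
\lambda(\O)T(\O)^q\le\lambda(B)T(B)^q\qquad\text{whenever }|\O|=|B|
\]
holds for all $q\ge q_d$. In the plane, with $j_0$ the first zero of $J_0$, one has $L=8/j_0^2$ and $K=j_0^2/(8J_1(j_0)^2)\approx2.68$, so $q_2\approx3.13$. We do not claim that this exponent is optimal. The exact form of $h$ remains open, and so does the question raised in \cite{BP} of whether $(x,h(x))\in E$ for $0<x<1$.
\end{rema}

\end{document}
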